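\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ol}{\overline}

\title[Exclusion by the slowest disperser]{On exclusion by the slowest disperser in communities of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dockery et al.\ conjectured in 1998 that, among $N$ species which differ only in their diffusion rates, the slowest drives all the others to extinction. We prove this, together with the conjectured Morse decomposition, for every $N$, every choice of diffusion rates and every smooth bounded domain, provided that the growth rate satisfies $\max m\le\frac{21}{20}\min m$. For general $m$ we show that any species whose rate exceeds $C_\Omega\|m\|_\infty$ dies out unless it is the slowest, whatever the rest of the community may be. For positive $m$ we show that a sufficiently slow disperser excludes any given community. The conjecture for arbitrary $m$ and arbitrary rates remains open. The main tool is a Lyapunov functional built from logarithms of partial sums of the densities, ordered by diffusion rate.
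\end{abstract}

\maketitle

\section{Introduction}

In a habitat that varies in space but not in time, random movement carries individuals away from the places where they reproduce best. Hastings \cite{Hastings} showed that, for this reason, a rare species can invade an otherwise identical resident exactly when it diffuses more slowly. Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} proved that the slower of two such species wins from any positive initial state. This can fail in a time-periodic environment \cite{HMP}.

The two-species theory rests on the comparison principle, which is lost for three or more competitors. Each species then lives in a time-dependent environment created by the others, and one must rule out oscillations that would favor the faster dispersers. In this paper we do so by integral estimates whose constants do not depend on the number of species.

\subsection{The conjectures and the main results}

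Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and $0<d_1<\dots<d_N$. Consider
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu_j=d_j\Delta u_j+u_j\big(m(x)-\sum_{i=1}^Nu_i\big)&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u_j=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\qquad 1\le j\le N.
\end{equation}
We always assume that $m$ is H\"older continuous on $\ol\Omega$ and non-constant, with $\int_\Omega m\ge0$. Let $\theta_d$ be the unique positive solution of
\[
d\Delta\theta_d+\theta_d(m-\theta_d)=0\ \text{ in }\Omega,\qquad\partial_\nu\theta_d=0\ \text{ on }\partial\Omega.
\]
Let $E_j$ be the equilibrium with $u_j=\theta_{d_j}$ and all other components zero, and let $E_{N+1}=0$. The following conjectures come from \cite{DHMP}, and are numbered as in \cite{CL}.

\begin{conjecture}\label{c1}
The equilibrium $E_1$ is globally asymptotically stable among positive solutions of \eqref{eq:main}.
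\end{conjecture}

\begin{conjecture}\label{c2}
The sets $\{E_1\},\dots,\{E_{N+1}\}$, in this order, form a Morse decomposition for \eqref{eq:main}.
\end{conjecture}

For given $\Omega$ and $m$, let $\mathcal D$ be the collection of sets $\{d_1,\dots,d_N\}$ for which Conjecture~\ref{c2} holds, together with the empty set. By \cite{DHMP}, it contains every set with at most two elements. Cantrell and Lam \cite{CL} proved that $\mathcal D$ is open in the Hausdorff metric, so the conjectures hold when the rates cluster tightly enough around one or two values. Lam and Lou \cite{LL} proved Conjecture~\ref{c1} when all the rates are sufficiently large. See He and Zhou \cite{HZ} for a recent account and for multi-species systems with advection.

These results restrict the diffusion rates. To our knowledge, even for $N=3$, no environment was known in which Conjecture~\ref{c1} holds for all rates. Our main theorem gives an explicit class of such environments.

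\begin{theorem}\label{thm:1}
Suppose that
\begin{equation}\label{eq:contrast}
\max_{\ol\Omega}m\le\frac{21}{20}\min_{\ol\Omega}m.
\end{equation}
Then Conjectures \ref{c1} and \ref{c2} hold for every $N$ and all $0<d_1<\dots<d_N$. That is, $\mathcal D$ consists of all finite subsets of $(0,\infty)$.
\end{theorem}

Condition \eqref{eq:contrast} does not involve the domain, the dimension, the size of $m$ or its derivatives. The next result needs no additional hypothesis on $m$.

\begin{theorem}\label{thm:2}
There is a constant $C_\Omega$, depending only on $\Omega$, with the following property. If $j\ge2$ and $d_j\ge d^*:=C_\Omega\|m\|_\infty$, then $u_j\to0$ uniformly as $t\to\infty$ for every positive solution of \eqref{eq:main}.
\end{theorem}

In contrast with the result of \cite{LL} quoted above, the other rates are arbitrary here. Thus fast species can be deleted from the problem.

\begin{corollary}\label{cor}
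A finite set $S\subset(0,\infty)$ belongs to $\mathcal D$ if and only if $S\cap(0,d^*)$ does. In particular, both conjectures hold whenever $d_3\ge d^*$.
\end{corollary}

Our last result concerns the opposite end of the range of rates.

\begin{theorem}\label{thm:3}
Suppose that $\min_{\ol\Omega}m>0$. For each $\delta>0$ there is $\varepsilon=\varepsilon(\Omega,m,\delta)>0$ such that Conjecture~\ref{c1} holds, for every $N$, whenever $d_1\le\varepsilon$ and $d_2\ge\delta$.
\end{theorem}

\subsection{Definitions and standard facts}

System \eqref{eq:main} generates a semiflow on the non-negative cone of $C(\ol\Omega)^N$. Conjecture~\ref{c2} means that every trajectory converges to some $E_k$, and that every non-constant bounded full trajectory runs from some $E_i$ to some $E_k$ with $i>k$. We use the following known facts.

\begin{enumerate}
\item[(F1)] Non-negative solutions are bounded, and are classical and uniformly continuous on $\ol\Omega\times[1,\infty)$. Each component is either identically zero or positive for $t>0$.
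\item[(F2)] The equilibrium $E_1$ is locally asymptotically stable. A positive solution that converges to one of the $E_i$ converges to $E_1$ \cite{DHMP}.
\item[(F3)] Omega and alpha limit sets of precompact trajectories are compact, invariant and internally chain transitive. The semiflow restricted to a set with these three properties has no proper attractor \cite{HSZ}.
\end{enumerate}

Write $\av f=|\Omega|^{-1}\int_\Omega f\,dx$ and $\|f\|=\av{|f|^2}^{1/2}$. Let $\mu$ be the first positive Neumann eigenvalue of $-\Delta$. For a positive solution put
\[
U=\sum_ju_j,\qquad h=m-U,\qquad\varphi_j=\frac{u_j}{\|u_j\|},\qquad\theta=\theta_{d_1},\qquad b=\nabla\log\theta.
\]
Since $0\le\av{\varphi_j}\le1$, the Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
\|\varphi_j-1\|^2\le2\big(1-\av{\varphi_j}^2\big)\le\frac2\mu\|\nabla\varphi_j\|^2.
\end{equation}
For $f=f(x)\in H^1(\Omega)$, integration by parts gives
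\begin{gather}
\av{(m-\theta)f}=d_1\av{\nabla\theta\cdot\nabla(f/\theta)}=d_1\av{b\cdot\nabla f-|b|^2f},\label{eq:theta}\\
\frac d{dt}\av{f^2\log u_1}\ge\av{hf^2}-d_1\|\nabla f\|^2,\label{eq:picone}\\
\frac d{dt}\log\|u_j\|=\av{h\varphi_j^2}-d_j\|\nabla\varphi_j\|^2=\av{(\theta-U)\varphi_j^2}-\mathcal E_j,\label{eq:norm}
\end{gather}
where $\mathcal E_j=d_j\|\nabla\varphi_j\|^2-\av{(m-\theta)\varphi_j^2}$. The term dropped in \eqref{eq:picone} is $d_1\|\nabla f-f\nabla\log u_1\|^2$. The operator $-d_1\Delta-(m-\theta)$ has principal eigenvalue $0$, with the non-constant eigenfunction $\theta$. Hence there are constants $\lambda_j$ such that
\begin{equation}\label{eq:gap}
\mathcal E_j\ge\lambda_j>0\qquad\text{for }j\ge2.
\end{equation}
Finally, \eqref{eq:main} is invariant under $(u,m,d_j,t)\mapsto(cu,cm,cd_j,t/c)$. We may therefore normalize either $d_1=1$ or $\|m\|_\infty=1$.

\subsection{Reduction to Conjecture \ref{c1} and proof of Corollary \ref{cor}}

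The next lemma adapts an argument from \cite{CL}.

\begin{lemma}\label{lem:morse}
A finite set $S$ belongs to $\mathcal D$ if and only if Conjecture~\ref{c1} holds for every non-empty subset of $S$. In that case every compact, invariant, internally chain transitive set is one of the $\{E_i\}$.
\end{lemma}

\begin{proof}
If $S\in\mathcal D$, then every trajectory converges to an equilibrium, and we apply (F2) to each subcommunity.

Conversely, suppose Conjecture~\ref{c1} holds for all subsets. Let $\mathcal F_i=\{u_1=\dots=u_{i-1}=0\}$. Let $\mathcal A\ne\{0\}$ be a set as in the statement, and let $i$ be the largest index with $\mathcal A\subset\mathcal F_i$. Some trajectory in $\mathcal A$ has $u_i\not\equiv0$. It converges to $E_i$, so $E_i\in\mathcal A$. By (F2), $E_i$ is an attractor in $\mathcal F_i$, and (F3) gives $\mathcal A=\{E_i\}$.

Thus a non-constant bounded full trajectory runs from some $E_i$ to $E_k$, where $k$ is the index of its first non-zero component. It lies in $\mathcal F_k$, so $i\ge k$. The stability of $E_k$ in $\mathcal F_k$ excludes $i=k$.
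\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma~\ref{lem:morse}, $\mathcal D$ is closed under taking subsets. Suppose now that $S\cap(0,d^*)\in\mathcal D$, and take a positive solution for a non-empty subset $S'\subset S$. By Theorem~\ref{thm:2}, its omega limit set involves only the species with rates in
\[
\{\min S'\}\cup\big(S'\cap(0,d^*)\big).
\]
This set is a singleton or a subset of $S\cap(0,d^*)$, so it belongs to $\mathcal D$. By Lemma~\ref{lem:morse} the solution converges to an equilibrium. By (F2), Conjecture~\ref{c1} holds for $S'$. Hence $S\in\mathcal D$.
\end{proof}

\subsection{Outline of the proof}

Functionals of the form ``total population minus a weighted logarithm of the expected winner'' are classical. See \cite{CCL} for patch models with many species, and \cite{NSW} for weights built from a non-constant equilibrium. For \eqref{eq:main} they leave terms such as $\av{\nabla\theta\cdot\nabla u_j}$, which have no sign.

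We replace the single logarithm by an average of logarithms of the partial sums $v_1+\dots+v_k$, where $v_j$ is a reweighting of $u_j$. Section~\ref{sec:sums} shows that the cross terms between different species then combine into an exact derivative in the averaging parameter. Section~\ref{sec:lyap} constructs the functional and proves a pointwise dissipation inequality, and Section~\ref{sec:complete} deduces Theorem~\ref{thm:1}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:fast} and~\ref{sec:slow}. Elementary properties of the weights are checked in the Appendix.

\section{Partial sums ordered by diffusion rate}\label{sec:sums}

Put $\rho_j=d_1/d_j$, so that $1=\rho_1>\dots>\rho_N>0$. Let $v_1,\dots,v_N$ be positive $C^1$ functions, evaluated at a fixed point of $\Omega$. For $0\le r\le s\le1$ define
\begin{gather*}
y(r)=\sum_{\rho_j\ge r}v_j,\qquad F(r)=\frac1{y(r)}\sum_{\rho_j\ge r}\frac{\nabla v_j}{\rho_j},\qquad\tau(r,s)=\frac{y(s)}{y(r)}\in(0,1],\\
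\Phi(r)=\int_r^1\tau(r,s)F(s)\,ds,\qquad\Lambda(r)=\int_r^1\big(1-\tau(r,s)\big)\,ds.
\end{gather*}
Integrating term by term, we find
\begin{equation}\label{eq:basic}
\frac{\nabla y}y=\Phi+rF,\qquad\Lambda(r)=\frac1{y(r)}\sum_{\rho_j\ge r}(1-\rho_j)v_j.
\end{equation}

\begin{lemma}\label{lem:parts}
If $g\in C^1([0,1])$ is non-negative, then
\[
2\int_0^1g\,\Phi\cdot F\,dr\ge g(0)|\Phi(0)|^2+\int_0^1g'|\Phi|^2\,dr.
\]
\end{lemma}

\begin{proof}
Away from the points $\rho_j$ the function $y$ is locally constant. There $\Phi'=-F$, and so $(g|\Phi|^2)'=g'|\Phi|^2-2g\,\Phi\cdot F$. Since $y\Phi$ is continuous and $y$ is non-increasing, all jumps of $g|\Phi|^2$ are upward. Integrate over $[0,1]$ and use $\Phi(1)=0$.
\end{proof}

\begin{lemma}\label{lem:Lambda}
Let $\Gamma(r)=\Lambda(r)\big(2(1-r)-\Lambda(r)\big)$. Then $\Gamma\ge0$, and
\[
\int_0^1\Gamma\,dr\ge\frac12\int_0^1\Lambda\,dr,\qquad\Lambda(0)+\int_0^1\Gamma\,dr\ge2\int_0^1\Lambda\,dr.
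\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\Lambda(r)$ is a weighted mean of those numbers $1-\rho_j$ which do not exceed $1-r$. So $\Lambda$ is non-increasing and $0\le\Lambda\le1-r$. Hence $\Gamma\ge(1-r)\Lambda$, and the first inequality follows from Chebyshev's integral inequality. For the second, note that
\[
2\Lambda-\Gamma=(r+\Lambda)^2-r^2\le\min\{r+\Lambda(0),1\}^2-r^2.
\]
The integral of the right side is $\Lambda(0)-\Lambda(0)^3/3$.
\end{proof}

\section{The Lyapunov functional}\label{sec:lyap}

In this section and the next we assume \eqref{eq:contrast} and normalize $d_1=1$. By the maximum principle, $\min m\le\theta\le\max m$. Put
\[
A=\max\theta,\qquad a(x)=\log\frac A{\theta(x)}\in\Big[0,\frac1{20}\Big],\qquad\text{so that }\nabla a=-b.
\]

\subsection{The weights}

Define the following functions of $a$:
\[
\beta=\frac1{1+a},\qquad\gamma=1-\beta,\qquad\kappa=a-\log(1+a),\qquad g_*=\frac{e^{-2a}}{10}.
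\]
They satisfy $0\le\kappa\le a^2/2$, $d\kappa/da=\gamma$ and $\beta e^{-\kappa}=e^{-a}$. For $0\le r\le1$ let
\begin{equation}\label{eq:G}
G(r,a)=\beta e^{-r\kappa}\Big[1-\Big(1-r+\frac{r^2}{10}\Big)e^{-ra}\Big].
\end{equation}
With subscripts $r$ and $a$ denoting partial derivatives, set
\[
g=G_r,\qquad W=-g_r,\qquad p=2\gamma g-\beta(1-r)W,\qquad\ell=(re^{-r\kappa})_r-1.
\]

\begin{lemma}\label{lem:weights}
For $0\le a\le1/20$ and $0\le r\le1$ the following hold.
\begin{enumerate}
\item[(a)] $g(0,a)=1$, \ $\int_0^1g\,dr=e^{-a}-g_*$, \ and \ $\int_0^1(g+g_a)\,dr=g_*$.
\item[(b)] $g_a+2rg=\beta\ell-\int_0^rp(s,a)\,ds$, \ and \ $|\ell|\le2\kappa r$.
\item[(c)] $0<W\le0.3$, \ $0.7\le g\le1$, \ and \ $\beta^2W(1-W)\ge0.16$.
\item[(d)] $0.85\,a\le e^{-a}(1-\beta e^{r\kappa})\le a$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. From now on these functions are evaluated at $a=a(x)$. Given a positive solution of \eqref{eq:main}, we use the notation of Section~\ref{sec:sums} with
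\[
v_j=e^{\rho_j\kappa}u_j,
\]
and we define
\begin{equation}\label{eq:V}
\mathcal V(t)=\av{U-Ag_*\log u_1-A\int_0^1g\log y\,dr}.
\end{equation}

\begin{remark}
The function $\theta^{\rho_j}$ is a supersolution for $d_j\Delta+m-\theta$. The weights are chosen so that the derivative of $\mathcal V$ at $E_1$ with respect to $u_j$, $j\ge2$, is a positive multiple of it. The reweighting by $e^{\rho_j\kappa}$ allows $g(0,a)$ to be independent of $x$ as well. This is what makes the estimates uniform as $d_N/d_1\to\infty$.
\end{remark}

\subsection{The time derivative}

Put $z=U/\theta$ and $\xi=\nabla\log z$.

\begin{lemma}\label{lem:deriv}
We have
\begin{equation}\label{eq:deriv}
\mathcal V'\le-\|U-\theta\|^2+\av{\theta(z-1)\,b\cdot\xi}-A\av Q,
\end{equation}
where $Q=\int_0^1J\,dr-g_*|b|^2-e^{-a}\,b\cdot\xi$ and
\begin{equation}\label{eq:J}
J=g\,\Phi\cdot F+rg|F|^2+2\gamma g\,b\cdot(\Phi+rF)+g_a\,b\cdot(F+\gamma b)+\gamma^2g(1-\Lambda)|b|^2.
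\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla g=-g_ab$ and $\nabla\kappa=-\gamma b$, so that
\begin{equation}\label{eq:gauge}
e^{\rho_j\kappa}\nabla u_j=\nabla v_j+\gamma\rho_jv_jb.
\end{equation}
Integration by parts shows that $\frac d{dt}\av{g\log y}-\av{gh}$ is the mean over $\Omega$ of
\begin{multline*}
-\sum_{\rho_j\ge r}\frac{\nabla u_j}{\rho_j}\cdot\nabla\Big(\frac{ge^{\rho_j\kappa}}y\Big)\\
=(F+\gamma b)\cdot\Big(g\frac{\nabla y}y+g_ab\Big)+\gamma g\,b\cdot\Big(\frac{\nabla y}y+\gamma(1-\Lambda)b\Big).
\end{multline*}
By \eqref{eq:basic} this expression equals $J$. By \eqref{eq:picone}, $\frac d{dt}\av{g_*\log u_1}\ge\av{g_*h-g_*|b|^2}$. Also $\frac d{dt}\av U=\av{hU}$ and $A(g_*+\int_0^1g\,dr)=\theta$. Therefore
\[
\mathcal V'\le\av{h(U-\theta)}-A\av{\int_0^1J\,dr-g_*|b|^2}.
\]
Finally, \eqref{eq:theta} gives $\av{h(U-\theta)}=-\|U-\theta\|^2+\av{\theta z\,b\cdot\xi}$.
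\end{proof}

\subsection{The pointwise inequality}

\begin{proposition}\label{prop:Q}
At every point, $Q\ge\frac1{20}e^{-a}|\xi|^2$.
\end{proposition}

\begin{proof}
Define
\[
X=F-\beta b,\qquad\Xi(r)=\int_r^1\tau(r,s)X(s)\,ds,\qquad\Psi=\Xi-\beta\Lambda b,\qquad\Psi_0=\Psi(0),
\]
so that $\Phi=\beta(1-r)b+\Psi$. Define also
\[
[X]^2=\int_0^1r|X|^2\,dr,\qquad\pi_j=\frac{u_j}U,\qquad L=\sum_j(1-\rho_j)\pi_j\in[0,1].
\]
Since $\kappa\ge0$, passing from the weights $u_j$ to the weights $v_j$ favors the smaller values of $1-\rho_j$. Hence $\Lambda(0)\le L$, by Chebyshev's sum inequality.

\smallskip\noindent\emph{Step 1: expansion of $J$.}
Apply Lemma~\ref{lem:parts} to the first term of \eqref{eq:J}, and substitute the expressions for $F$ and $\Phi$. The terms containing none of $X,\Psi,\Lambda$ add up to $|b|^2$ times
\[
\frac{\beta^2}2+\int_0^1\Big[-\frac{\beta^2}2(1-r)^2W+\beta^2rg+(1-\beta^2)g+g_a\Big]dr=\int_0^1(g+g_a)\,dr=g_*.
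\]
Here we used $2\beta\gamma+\gamma^2=1-\beta^2$ and $\int_0^1(1-r)^2W\,dr=1-2\int_0^1(1-r)g\,dr$. Thus
\begin{multline}\label{eq:step1}
\int_0^1J\,dr-g_*|b|^2\ge\frac12|\Psi_0|^2+\beta\,b\cdot\Psi_0\\
+\int_0^1\Big[rg|X|^2-\frac W2|\Psi|^2+p\,b\cdot\Psi+(g_a+2rg)\,b\cdot X-\gamma^2g\Lambda|b|^2\Big]dr.
\end{multline}
By Lemma~\ref{lem:weights}(b) and Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_0^1(g_a+2rg)X\,dr=\beta\int_0^1\ell X\,dr-\int_0^1p(r)\int_r^1X(s)\,ds\,dr.
\end{equation}

\smallskip\noindent\emph{Step 2: a formula for $\xi$.}
Since $\int_0^{\rho_j}(1+\ell)\,dr=\rho_je^{-\rho_j\kappa}$, identity \eqref{eq:gauge} gives
\[
\nabla U=\int_0^1(1+\ell)yF\,dr+\gamma b\sum_j\rho_ju_j=\int_0^1(1+\ell)yX\,dr+b\sum_j\rho_ju_j.
\]
Moreover $\int_0^1yX\,dr=y(0)\big(\Psi_0+\beta\Lambda(0)b\big)$. Put $\chi(r)=e^{-\kappa}y(r)/U\in(0,1]$. As $\xi=\nabla U/U-b$, we obtain
\begin{equation}\label{eq:xi}
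e^{-a}\xi=\beta\chi(0)\Psi_0+\beta\int_0^1\ell\chi X\,dr-Tb,
\end{equation}
where $T=\sum_j(1-\rho_j)\pi_j\,e^{-a}(1-\beta e^{\rho_j\kappa})$. By Lemma~\ref{lem:weights}(d),
\begin{equation}\label{eq:T}
0.85\,aL\le T\le aL.
\end{equation}
Combining \eqref{eq:step1}--\eqref{eq:xi} and writing $\Psi=\Xi-\beta\Lambda b$ under the integral, we get
\begin{equation}\label{eq:Qlow}
Q\ge\frac12|\Psi_0|^2+T|b|^2+R+\int_0^1\big(rg|X|^2+B\big)\,dr,
\end{equation}
where
\begin{align*}
R&=\beta(1-\chi(0))\,b\cdot\Psi_0+\beta\int_0^1\ell(1-\chi)\,b\cdot X\,dr,\\
B(r)&=-\frac W2|\Xi|^2+\int_r^1k(r,s)\,b\cdot X(s)\,ds+\Big[\frac{\beta^2}2W\Gamma-(1-\beta^2)g\Lambda\Big]|b|^2,\\
k(r,s)&=\beta W(r)\Lambda(r)\,\tau(r,s)-p(r)\big(1-\tau(r,s)\big).
\end{align*}

\smallskip\noindent\emph{Step 3: the main terms.}
By convexity, $k^2\le\tau\beta^2W^2\Lambda^2+(1-\tau)p^2$. Since $p$ is a difference of two non-negative numbers, $p^2\le4\gamma^2+\beta^2W^2(1-r)^2$. Therefore
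\[
\int_r^1k^2\,ds\le\beta^2W^2\Lambda^2(1-r-\Lambda)+p^2\Lambda\le\beta^2W^2\Gamma+4\gamma^2\Lambda.
\]
We also have $|\Xi(r)|^2\le\int_r^1|X|^2\,ds$ and $|k\,b\cdot X|\le\frac12|X|^2+\frac12k^2|b|^2$, while
\[
1-\beta^2+2\gamma^2=\frac{a(2+3a)}{(1+a)^2}\le2a.
\]
With Lemma~\ref{lem:weights}(c), these bounds give
\[
B(r)\ge-0.65\int_r^1|X|^2\,ds+\big(0.08\,\Gamma-2a\Lambda\big)|b|^2.
\]
Since $0.08\ge1.6\,a$, the two inequalities of Lemma~\ref{lem:Lambda}, each multiplied by $0.8\,a$, yield
\[
\int_0^1\big(0.08\,\Gamma-2a\Lambda\big)\,dr\ge-0.8\,a\Lambda(0)\ge-0.8\,aL.
\]
Now $\int_0^1\int_r^1|X|^2\,ds\,dr=[X]^2$ and $g\ge0.7$. So \eqref{eq:T} and \eqref{eq:Qlow} imply
\begin{equation}\label{eq:step3}
Q\ge\frac12|\Psi_0|^2+\frac1{20}[X]^2+\frac a{20}L|b|^2+R.
\end{equation}

\smallskip\noindent\emph{Step 4: the remainder.}
We have
\begin{align*}
1-\chi(0)&=\sum_j\pi_j\big(1-e^{-(1-\rho_j)\kappa}\big)\le\kappa L,\\
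\int_0^1(1-\chi)\,dr&=\sum_j\pi_j\big(1-\rho_je^{-(1-\rho_j)\kappa}\big)\le(1+\kappa)L\le2L.
\end{align*}
Since $|\ell|\le2\kappa r$, it follows that
\[
|R|\le\kappa L|b||\Psi_0|+2\kappa\sqrt{2L}\,|b|\,[X]\le\frac14|\Psi_0|^2+\frac1{40}[X]^2+81\kappa^2L|b|^2.
\]
By \eqref{eq:xi}, $e^{-a}|\xi|\le|\Psi_0|+2\kappa[X]+aL|b|$. As $3e^a/20\le1/6$, this gives
\[
\frac1{20}e^{-a}|\xi|^2\le\frac16\big(|\Psi_0|^2+4\kappa^2[X]^2+a^2L|b|^2\big).
\]
For $\kappa\le a^2/2$ and $a\le1/20$ we have $\frac23\kappa^2\le\frac1{40}$ and $81\kappa^2+\frac16a^2\le\frac a{20}$. The proposition now follows from \eqref{eq:step3}.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:1}}\label{sec:complete}

It remains to absorb the middle term of \eqref{eq:deriv}. We do this with the equation for $\theta$, so that no pointwise bound on $b$ is needed.

\begin{proposition}\label{prop:V}
Every positive solution satisfies $\mathcal V'\le-\frac12\|U-\theta\|^2$.
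\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deriv} and Proposition~\ref{prop:Q},
\begin{equation}\label{eq:almost}
\mathcal V'\le-\|U-\theta\|^2+\av{\theta\Big[(z-1)\,b\cdot\xi-\frac1{20}|\xi|^2\Big]}.
\end{equation}
Let $\sigma=\log(\theta/\min\theta)\in[0,1/20]$, and define the $C^1$ function
\[
\mathcal N=\begin{cases}z-1-\log z&\text{where }z\ge1,\\5\sigma(1-z)^2&\text{where }z\le1.\end{cases}
\]
Then $0\le\mathcal N\le\frac12(z-1)^2$. We claim that
\[
(z-1)\,b\cdot\xi-\frac1{20}|\xi|^2\le b\cdot\nabla\mathcal N.
\]
Where $z\ge1$ this is clear, since $\nabla\mathcal N=(z-1)\xi$. Where $z\le1$, the right side minus the left side equals
\[
5(1-z)^2|b|^2+(1-10\sigma z)(1-z)\,b\cdot\xi+\frac1{20}|\xi|^2,
\]
which is non-negative because $|1-10\sigma z|\le1$.

By the claim, \eqref{eq:theta} and $m\le2\theta$, the last term of \eqref{eq:almost} is at most
\[
\av{\nabla\theta\cdot\nabla\mathcal N}=\av{(m-\theta)\theta\mathcal N}\le\frac12\av{\theta^2(z-1)^2}=\frac12\|U-\theta\|^2.\qedhere
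\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The weights in \eqref{eq:V} are positive and the solution is bounded, so $\mathcal V$ is bounded below. Hence $\int_1^\infty\|U-\theta\|^2\,dt<\infty$, and $U\to\theta$ uniformly by (F1). By \eqref{eq:norm} and \eqref{eq:gap}, $\|u_j\|\to0$ for $j\ge2$. This convergence is uniform by (F1), so $u\to E_1$.

Together with (F2), this proves Conjecture~\ref{c1} for every set of rates. Conjecture~\ref{c2} follows from Lemma~\ref{lem:morse}.
\end{proof}

\section{Extinction of fast dispersers}\label{sec:fast}

We now drop \eqref{eq:contrast}, and normalize $\|m\|_\infty=1$ in this section and the next.

\subsection{Species much faster than the slowest}

The next result is explicit and assumes nothing about the other rates. Its first step is the time-averaging argument of Hutson, Shen and Vickers \cite{HSV}.

\begin{proposition}\label{prop:fast}
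If $d_j\ge2d_1+28/\mu$, then $\|u_j\|\to0$ exponentially for every positive solution.
\end{proposition}

\begin{proof}
A bar denotes the average over $1\le t\le T+1$, and $o(1)$ refers to $T\to\infty$. Put $D=-\av{\ol h}$. Since $u_1$ is bounded above, \eqref{eq:picone} gives a constant $C$, independent of $T$, such that
\begin{equation}\label{eq:q}
q(f):=d_1\|\nabla f\|^2-\av{\ol hf^2}+\frac CT\|f\|^2\ge0\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
Note that $q(1)=D+o(1)$. Next use Section~\ref{sec:sums} with $v_j=u_j$, and Lemma~\ref{lem:parts} with $g\equiv1$:
\[
\frac d{dt}\av{\int_0^1\log y\,dr}=\av h+d_1\av{\int_0^1F\cdot(\Phi+rF)\,dr}\ge\av h+\frac{d_1}2\|\nabla\log U\|^2.
\]
Since $y$ is bounded above, it follows that
\begin{equation}\label{eq:logU}
d_1\ol{\|\nabla\log U\|^2}\le2D+o(1).
\end{equation}

\smallskip\noindent\emph{Step 1: $\liminf_{T\to\infty}D>0$.}
Otherwise $D\to0$ along a sequence. Then $\|\nabla\ol U\|\to0$ by \eqref{eq:logU}. Also $q(1)\to0$, so the Cauchy--Schwarz inequality for $q$ shows that $\ol h\to0$ weakly. Thus $m=\ol h+\ol U$ is constant, a contradiction.

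\smallskip\noindent\emph{Step 2: the size of the oscillations.}
Let $P=(U-1)_+$ and $V=U-P=\min\{U,1\}$. We claim that
\begin{equation}\label{eq:var}
\ol{\|h-\ol h\|^2}+\ol{\|P\|^2}\le D+o(1).
\end{equation}
Since $m\le1$, we have $hV\ge hU+P^2$. Also $\av{\ol{hU}}=o(1)$, because $\av{hU}=\frac d{dt}\av U$. On the other hand, $h-\ol h=\ol U-U$, so
\[
\ol{hV}=\ol h\,\ol V-\ol{(h-\ol h)^2}-\ol{(h-\ol h)P}\le\ol h\,\ol V-\frac12\ol{(h-\ol h)^2}+\frac12\ol{P^2}.
\]
Hence the left side of \eqref{eq:var} is at most $2\av{\ol h\,\ol V}+o(1)$. Since $|\nabla V|\le V|\nabla\log U|$ and $V\le1$, we have $|\nabla\ol V|^2\le\ol V\;\ol{|\nabla\log U|^2}$. Taking $f=(\ol V)^{1/2}$ in \eqref{eq:q} and using \eqref{eq:logU}, we get $\av{\ol h\,\ol V}\le D/2+o(1)$. This proves \eqref{eq:var}.

\smallskip\noindent\emph{Step 3: the growth rate of $u_j$.}
Write $\varphi=\varphi_j$, $f=\min\{\varphi,2\}$ and $\eta=\ol{\|\varphi-1\|^2}$. Then $|f-1|\le\min\{1,|\varphi-1|\}$. We split
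\begin{equation}\label{eq:split}
\ol{\av{h\varphi^2}}=\ol{\av{h(\varphi^2-f^2)}}+\ol{\av{(h-\ol h)(f^2-1)}}+\ol{\av{\ol hf^2}}.
\end{equation}
The first term is at most $2\eta$, since $h\le1$ and $(\varphi^2-4)_+\le2(\varphi-1)^2$. The second is at most $\frac14\ol{\|h-\ol h\|^2}+9\eta$, since $|f^2-1|\le3|\varphi-1|$.

For the third, use $q(1)\le2q(f)+2q(f-1)$ and $-\ol h\le2+\ol P$. Uniformly in $t$,
\begin{align*}
\av{\ol hf^2}&\le-\frac D2+2d_1\|\nabla\varphi\|^2+\av{(2+\ol P)(f-1)^2}+o(1)\\
&\le-\frac D2+2d_1\|\nabla\varphi\|^2+\frac14\ol{\|P\|^2}+3\|\varphi-1\|^2+o(1).
\end{align*}
We insert these bounds in \eqref{eq:split}. By \eqref{eq:norm}, \eqref{eq:var} and \eqref{eq:poin},
\[
\frac1T\log\frac{\|u_j(T+1)\|}{\|u_j(1)\|}\le-\frac D4+\Big(2d_1+\frac{28}\mu-d_j\Big)\ol{\|\nabla\varphi\|^2}+o(1).
\]
The conclusion follows from Step 1.
\end{proof}

\subsection{Communities in which every species is fast}

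\begin{lemma}\label{lem:harnack}
For each $\delta>0$ there is $H=H(\Omega,\delta)$ with the following property. If $d_2\ge\delta$, then every positive solution satisfies, for all large $t$,
\[
\sum_j\|u_j\|\le H,\qquad\text{and}\qquad H^{-1}\le\varphi_j\le H\quad\text{whenever }d_j\ge\delta.
\]
If $d_1\ge\delta$, then also $\theta\ge\|\theta\|/H$.
\end{lemma}

\begin{proof}
There is $K=K(\Omega,\delta)$ such that the Neumann heat semigroup satisfies $K^{-1}\av f\le e^{s\Delta}f\le K\av f$ for $f\ge0$ and $s\ge\delta$. Comparison with the logistic equation gives $u_1\le2$ and $\av U\le2$ for large $t$.

If $d_j\ge\delta$, then $u_j(t)\le eK\av{u_j(t-1)}$. Thus $\sum_j\|u_j\|_\infty\le2+2eK$ eventually. Then $h\ge-3-2eK$, and so $u_j(t)\ge e^{-3-2eK}K^{-1}\av{u_j(t-1)}$. This bounds $\max u_j/\min u_j$. The same argument applies to $\theta$, which solves the one-species problem.
\end{proof}

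Exclusion for large $d_1$ is due to Lam and Lou \cite{LL}. We include a short proof, because we need the threshold to depend only on $\Omega$ and $\|m\|_\infty$.

\begin{proposition}\label{prop:allfast}
There is $C_1=C_1(\Omega)$ such that, if $d_1\ge C_1$, then $u_j\to0$ for all $j\ge2$ and every positive solution.
\end{proposition}

\begin{proof}
Let $H=H(\Omega,1)$. Choose $C_1\ge1$ so that $\lambda:=d_1\mu-1\ge H^4$ whenever $d_1\ge C_1$. Put $\hat\theta=\theta/\|\theta\|$. The second eigenvalue of $-d_1\Delta-(m-\theta)$ is at least $\lambda$. Hence, for every $j$,
\[
\mathcal E_j\ge\lambda\big(1-\langle\varphi_j\hat\theta\rangle^2\big)\ge\frac\lambda2\|\varphi_j-\hat\theta\|^2.
\]
Consider $\mathcal W=\|\theta\|\sum_j\|u_j\|-\av{\theta^2\log u_1}$, which is bounded below. By \eqref{eq:theta}--\eqref{eq:norm},
\[
\mathcal W'\le-\av{\theta(\theta-U)^2}+\|\theta\|\sum_j\|u_j\|\Big(\big\langle(\theta-U)\varphi_j(\varphi_j-\hat\theta)\big\rangle-\mathcal E_j\Big).
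\]
For large $t$, the first term is at most $-H^{-1}\|\theta\|\,\|\theta-U\|^2$. The expression in parentheses is at most $H^2\lambda^{-1}\|\theta-U\|^2-\frac12\mathcal E_j$. Since $\sum_j\|u_j\|\le H$, we obtain
\[
\mathcal W'\le-\frac12\|\theta\|\sum_j\|u_j\|\,\mathcal E_j.
\]
By \eqref{eq:gap}, $\|u_j\|$ is integrable in time for $j\ge2$, and (F1) gives $u_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $C_\Omega=2C_1+28/\mu$. Apply Proposition~\ref{prop:allfast} if $d_1\ge C_1$, and Proposition~\ref{prop:fast} otherwise. The convergence is uniform by (F1).
\end{proof}

\section{Exclusion by a very slow disperser}\label{sec:slow}

\begin{proof}[Proof of Theorem \ref{thm:3}]
As $d_1\to0$ we have $\theta\to m$ uniformly. Indeed, let $\tilde m$ be smooth, with $\partial_\nu\tilde m=0$ and $\|\tilde m-m\|_\infty\le s<\frac13\min m$. Then $\tilde m\pm2s$ are a supersolution and a positive subsolution for small $d_1$.

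For $f\in C^2(\ol\Omega)$ with $\partial_\nu f=0$ one has $\|\nabla f\|_\infty^2\le C\|f\|_\infty(\|\Delta f\|_\infty+\|f\|_\infty)$; see \cite[Ch.~3]{Lunardi}. Taking $f=\theta$ shows that $d_1\|\nabla\theta\|_\infty^2\to0$. We may therefore assume
\begin{equation}\label{eq:smallb}
d_1|b|^2\le2\theta.
\end{equation}

Let $H$ be as in Lemma~\ref{lem:harnack} and let $t$ be large. Below, $C$ depends only on $\Omega$ and $\delta$. Put $v=U-u_1$, $\zeta=\nabla\log(u_1/\theta)$ and $k=d_1\|b\|^2>0$. For $\mathcal V_0=\av{U-\theta\log u_1}$, identity \eqref{eq:theta} gives
\begin{align*}
\mathcal V_0'&=-\|U-\theta\|^2+\av{(m-\theta)v}-d_1\av{\theta|\zeta|^2+(\theta-u_1)\,b\cdot\zeta}\\
&\le-\|U-\theta\|^2+d_1\av{b\cdot\nabla v-|b|^2v}+\frac{d_1}4\av{|b|^2\frac{(\theta-u_1)^2}\theta}.
\end{align*}
Now $(\theta-u_1)^2\le(\theta-U)^2+2\theta v$. With \eqref{eq:smallb} and Lemma~\ref{lem:harnack}, this yields
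\[
\mathcal V_0'\le-\frac12\|U-\theta\|^2+\sum_{j\ge2}\|u_j\|\Big(\sqrt{d_1k}\,\|\nabla\varphi_j\|-\frac k{2H}\Big).
\]
To control the gradients, let $Z=\sum_{j\ge2}(\|u_j\|-\av{u_j})\ge0$. We write $h=(m-\theta)+(\theta-U)$ and use \eqref{eq:poin}, \eqref{eq:theta} and $\varphi_j^2-\varphi_j\ge-\frac14$:
\begin{align*}
Z'&=\sum_{j\ge2}\|u_j\|\Big(\av{h(\varphi_j^2-\varphi_j)}-d_j\|\nabla\varphi_j\|^2\Big)\\
&\le\sum_{j\ge2}\|u_j\|\Big(C\big(\|U-\theta\|+\sqrt{d_1k}\big)\|\nabla\varphi_j\|+\frac k4-\delta\|\nabla\varphi_j\|^2\Big).
\end{align*}
For $0<\eta\le1$, Young's inequality and $\sum_j\|u_j\|\le H$ give
\[
(\mathcal V_0+\eta Z)'\le-\Big(\frac12-C\eta\Big)\|U-\theta\|^2-k\Big(\frac1{2H}-\frac\eta4-\frac{Cd_1}\eta\Big)\sum_{j\ge2}\|u_j\|.
\]
Choose first $\eta$, and then $\varepsilon$, so that both parentheses are positive for $d_1\le\varepsilon$. Since $\mathcal V_0+\eta Z$ is bounded below, (F1) shows that $u\to E_1$. Stability is given by (F2).
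\end{proof}

\section{Conclusion}

When the growth rate varies by at most five percent across the habitat, the slowest disperser wins in every community governed by \eqref{eq:main}. For these environments the open collection $\mathcal D$ of \cite{CL} is the whole space. We have not tried to optimize the constant $21/20$, but the proof of Proposition~\ref{prop:Q} uses the bound on $a$ in an essential way.

We have not settled the conjectures for arbitrary $m$. By our results, a counterexample must violate \eqref{eq:contrast} and must contain at least three species with rates below $C_\Omega\|m\|_\infty$. If $m$ is positive, a counterexample to Conjecture~\ref{c1} must also satisfy $d_1>\varepsilon(\Omega,m,d_2)$.

\appendix

\section{Properties of the weights}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Put $c(r)=1-r+r^2/10\in(0,1]$ and $\lambda=a+\kappa\in[a,1.025\,a]$. Then $G=\beta(e^{-r\kappa}-ce^{-r\lambda})$, and
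\begin{align*}
g&=\beta\Big[\Big(1-\frac r5+\lambda c\Big)e^{-r\lambda}-\kappa e^{-r\kappa}\Big],\\
W&=\beta\Big[\Big(\frac15+2\lambda\Big(1-\frac r5\Big)+\lambda^2c\Big)e^{-r\lambda}-\kappa^2e^{-r\kappa}\Big].
\end{align*}

(a) We have $g(0,a)=\beta(1+a)=1$, $G(0,a)=0$ and $G(1,a)=e^{-a}-g_*$. Differentiating the last identity gives $G_a(1,a)=-e^{-a}+2g_*$.

(b) Differentiating \eqref{eq:G} in $a$ gives
\[
G_a=-\big(\beta+(2-\beta)r\big)G+\beta re^{-r\kappa}.
\]
Differentiating this in $r$, we get
\[
g_a+2rg=\beta(1+\ell)-(2-\beta)G-\beta(1-r)g.
\]
Integration by parts gives $\int_0^rp\,ds=(2-\beta)G+\beta(1-r)g-\beta$, and the identity follows. Also $1+\ell=(1-r\kappa)e^{-r\kappa}$ lies between $1-2r\kappa$ and $1$.

(c) Since $2\lambda+\lambda^2\le2.11\,a$, we have $W\le(0.2+2.11\,a)/(1+a)\le0.3$. Since $\beta e^{-\lambda}=e^{-2a}$,
\[
W\ge(1-2a)(0.2+1.6\,a)-\frac{a^4}4\ge0.2+a.
\]
As $g(0,a)=1$ and $g_r=-W$, this gives $0.7\le g\le1$. Moreover
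\[
W(1-W)\ge(0.2+a)(0.8-a)\ge0.16(1+a)^2.
\]

(d) The quantity $e^{-a}(1-\beta e^{r\kappa})$ is at most $1-\beta\le a$. It is at least
\[
e^{-a}-\beta^2\ge(1-a)-(1-2a+3a^2)=a-3a^2\ge0.85\,a.\qedhere
\]
\end{proof}

\end{document}
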